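\documentclass[11pt,a4paper]{article}
\usepackage{amsmath, amsfonts, amssymb}

\begin{document}

\title{Longest cycles containing a vertex and all its neighbours}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{125mm}
{\bf Abstract.} Thomassen conjectured that every longest cycle of a 3-connected graph has a chord. Even the existence of one longest cycle with a chord was known, for general 3-connected graphs, only when the minimum degree is at least~4. We prove that every 2-connected graph has a longest cycle containing some vertex together with all its neighbours. Hence every 2-connected graph of minimum degree $\delta$ has a longest cycle with at least $\delta-2$ chords, and every 3-connected graph has a longest cycle with a chord. The theorem also holds for longest paths between two prescribed vertices. Zhan conjectured that \emph{all} such paths have this property, which would imply Thomassen's conjecture. We disprove Zhan's conjecture by constructing 2-connected graphs of maximum degree~3 with a longest cycle each of whose vertices has a neighbour outside the cycle.

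\smallskip

{\bf Key words.} Longest cycle; longest path; chord; lollipop method

\smallskip

\textbf{MSC 2020.} 05C38; 05C40; 05C45
\end{minipage}
\end{center}

\section{Introduction}

In 1976 Thomassen conjectured that in a 3-connected graph every longest cycle has a chord. He proved this for 3-regular graphs~\cite{Th97}, and later for 3-regular graphs that are only 2-connected~\cite{Th18}. The conjecture is also known for graphs without a $K_{3,3}$-minor~\cite{Bi08}, and for graphs whose minimum degree~\cite{Ha17} or circumference~\cite{WZ25} is large in terms of their order. Harvey~\cite{Ha17} conjectured that 2-connectedness and minimum degree~3 suffice.

The problem is closely tied to the study of graphs with few longest cycles, see Chia and Thomassen~\cite{CT12} and Zamfirescu~\cite{Za21}. In both settings one is given a cycle and seeks a second cycle which is no shorter. For 3-regular graphs this can often be done by parity: Zamfirescu shows in this way that if $C$ is the unique longest cycle of a 3-regular graph $G$, then at least two components of $G-E(C)$ meet $C$ in an odd number of vertices. Much less is known when the degrees are arbitrary. Thomassen~\cite{Th18} proved that in a 3-connected graph of minimum degree at least~4, \emph{some} longest cycle has a chord. To our knowledge, even this weaker conclusion has been open for 3-connected graphs in general.

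Following Zhan~\cite{Zh24}, call a vertex of a path or cycle \emph{bound} if all its neighbours lie on that path or cycle. In Section~2 we prove that any two vertices of a 2-connected graph are joined by a longest path with a bound internal vertex. No degree condition is needed. This gives the conjectures of Thomassen and Harvey with ``some'' in place of ``every''. We do not prove the conjectures themselves.

Zhan conjectured that \emph{every} longest path between two vertices of a 2-connected graph has a bound vertex, and observed that this would imply both conjectures. Li and Liu~\cite{LL24} confirmed it for 3-regular graphs. In Section~3 we show that it is false, already for maximum degree~3. So in our main theorem ``some'' cannot be replaced by ``every''. Section~4 contains open problems.

The plan of combining Thomason's lollipop method~\cite{Th78} with the cycle-plus-triangles theorem~\cite{FS92} is Thomassen's~\cite{Th97,Th18}. It produces a second path which is at least as long as the first, and the difficulty is that the two may be equally long. Our contribution is a cost, defined by means of trees outside the path, which then strictly decreases.

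Graphs are finite and simple, while multigraphs may have parallel edges but no loops. An \emph{$st$-path} has ends $s$ and $t \ne s$. For a path $P$, we write $P^\circ$ for its set of internal vertices. A set $M \subseteq P^\circ$ is \emph{$P$-independent} if no edge of $P$ joins two of its vertices, and $N_P(M)$ is the set of its neighbours along $P$. An \emph{ear} of $P$ is a path of length at least~2 which meets $P$ exactly in its two ends. It is \emph{short} if it has one internal vertex and \emph{long} otherwise, and it goes \emph{through} any subgraph containing its internal vertices.

\section{On two conjectures of Thomassen and Harvey}

This section concerns the following statements.

\bigskip

\noindent \textbf{Conjecture 1} (Thomassen, see~\cite{Th18}). Every longest cycle in a 3-connected graph has a chord.

\bigskip

\noindent \textbf{Conjecture 2} (Harvey~\cite{Ha17}). Every longest cycle in a 2-connected graph of minimum degree at least~3 has a chord.

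\subsection{Finding a second path}

Fleischner and Stiebitz~\cite{FS92} proved that if the vertices of a cycle are partitioned into triples, then the cycle has a proper 3-colouring in which every triple receives all three colours. We use this as follows.

\bigskip

\noindent \textbf{Lemma 1.} \emph{Let $P$ be a path and let $S_1, \ldots, S_k \subseteq P^\circ$ be pairwise disjoint sets of size at least~$3$. Then one can choose a vertex from each $S_i$ so that the chosen vertices form a $P$-independent set.}

\bigskip

\noindent \emph{Proof.} Take a triple from each set, arrange these $3k$ vertices on a cycle in their order along $P$, and choose one colour class. \hfill $\Box$

\bigskip

The next lemma is the path version of a theorem of Cameron and Thomassen~\cite{CT20}. We include the lollipop proof, as we need it for multigraphs.

\bigskip

\noindent \textbf{Lemma 2.} \emph{Let $s,t$ be distinct vertices of a multigraph $H$, and let $Y$ be the set of vertices of odd degree other than $s$ and $t$. If $Y \ne \emptyset$, then the number of $st$-paths containing $Y$ is even.}

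\bigskip

\noindent \emph{Proof.} Consider all paths in $H-t$ which start at $s$ and contain $Y$. Let $W$ be one of them, with last vertex $v \ne s$. Every edge $vu \notin E(W)$ with $u \ne t$ defines a \emph{move} to another such path. If $u \notin V(W)$, we append $vu$. If $u \in V(W)$, we add $vu$ and delete the edge following $u$ on $W$; this move is a \emph{rotation}. If $v \notin Y$, there is one further move, namely deleting $v$.

Each move has a unique inverse move, so the total number of moves is even. If $m(v)$ edges join $v$ to $t$, then the number of moves from $W$ is $\deg(v)-1-m(v)$ for $v \in Y$, and $\deg(v)-m(v)$ otherwise. In both cases it has the parity of $m(v)$. The sum of $m(v)$ over all $W$ is the number of $st$-paths containing $Y$. \hfill $\Box$

\bigskip

\noindent \textbf{Lemma 3.} \emph{Let $P$ be a longest $st$-path in a graph and let $X \subseteq P^\circ$ be $P$-independent. Let $P' \ne P$ be an $st$-path composed of edges and ears of $P$ such that $M := V(P) \setminus V(P')$ is contained in $X$. Then $P'$ is a longest $st$-path, $M \ne \emptyset$, and all ears in $P'$ are short. Moreover, each $v \in V(P) \setminus M$ is an end of as many ears in $P'$ as it has neighbours in $M$ along $P$. In particular, no ear in $P'$ has an end in $X$.}

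\bigskip

\noindent \emph{Proof.} Put $n := |V(P)|$, and let $P'$ consist of $e$ edges of $P$ and $k \ge 1$ ears. Then $e+k = n-|M|-1$. The forest $P-M$ has $n-1-2|M|$ edges, so $k \ge |M|$. Hence
$$n \ge |V(P')| \ge n-|M|+k \ge n.$$
Thus $k=|M|$, every ear is short, and $P'$ contains every edge of $P-M$. The remaining assertions follow since each $v \in V(P) \setminus M$ has the same degree in $P$ and in $P'$. \hfill $\Box$

\bigskip

Our last lemma is essentially Thomassen's argument for the 3-regular case~\cite{Th97}.

\bigskip

\noindent \textbf{Lemma 4.} \emph{Let $P$ be an $st$-path in a graph $G$ and let $M \subseteq P^\circ$ be non-empty and $P$-independent. Suppose there is a family ${\cal K}$ of pairwise disjoint connected subgraphs of $G-V(P)$ such that every $K \in {\cal K}$ has a neighbour $r(K) \in M$, and every $v \in N_P(M)$ has a neighbour in some $K_v \in {\cal K}$. Then $P$ is not a longest $st$-path.}

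\bigskip

\noindent \emph{Proof.} Assume that $P$ is longest, and choose a smallest set $M$ for which such a family exists. Close $P$ to a cycle $C$ with an auxiliary edge $st$. Form a multigraph $H$ from $C$ by adding, for each $v \in N_P(M)$, a \emph{new} edge from $v$ to $r(K_v)$. Fix $x_0 \in M$ and an edge $g$ of $P$ at $x_0$.

Consider the hamiltonian paths of $H$ which start at $x_0$ with the edge $g$ and contain all edges of $C-M$. Such a path alternates between the $|M|$ vertices of $M$ and the $|M|$ components of $C-M$. It therefore ends in $N_P(M)$, at a vertex of degree~3 whose two unused edges lead to $M$. An unused edge to $x_0$ closes a hamiltonian cycle, and any other unused edge gives a rotation to another such path. As rotations come in inverse pairs, the number of hamiltonian cycles containing $g$ and $C-M$ is even. So $H$ has a hamiltonian $st$-path $P^* \ne P$ containing $g$.

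Whenever $P^*$ contains new edges $ux$ and $vx$ with $x \in M$ and $K_u=K_v$, replace $uxv$ by an ear through $K_u$. Replace every other new edge $v\,r(K_v)$ of $P^*$ by an ear through $K_v$. Each member of ${\cal K}$ is used at most once, so we obtain a path $P'$ in $G$. By Lemma~3, no ear of $P'$ ends in $M$, so only replacements of the first kind took place. By the same lemma, $M' := V(P) \setminus V(P')$ is non-empty and every vertex of $N_P(M')$ is an end of an ear. Thus $M'$, together with the members of ${\cal K}$ met by $P'$, satisfies the hypothesis. But $M' \subseteq M \setminus \{x_0\}$, a contradiction. \hfill $\Box$

\subsection{Finding a bound vertex}

\noindent \textbf{Theorem 1.} \emph{Let $s$ and $t$ be distinct vertices of a $2$-connected graph $G$. Then some longest $st$-path has a bound internal vertex.}

\bigskip

\noindent \emph{Proof.} Assume that every internal vertex of every longest $st$-path has a neighbour outside that path. As $G$ is 2-connected, these paths do have internal vertices.

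A \emph{cover} of a longest $st$-path $P$ consists of pairwise disjoint trees in $G-V(P)$ and a map $\pi$ which assigns to each $v \in P^\circ$ a neighbour $\pi(v)$ in one of the trees. We call $v$ a \emph{foot} of that tree, \emph{attached} at $\pi(v)$. We require that every tree has a foot, and that no proper subtree contains all vertices at which its feet are attached. This can always be restored by deleting vertices, which we call \emph{pruning}. By our assumption covers exist, for instance with one-vertex trees.

For a tree $T$ of a cover, let $T^+$ be the tree obtained by adding each foot $v$ with the edge $v\pi(v)$. We call $T$ \emph{large} if it has at least three feet and \emph{small} otherwise. If $T$ is small, then $T^+$ is a path. A \emph{cherry} is a one-vertex tree with exactly two feet. The \emph{excess} of $u \in V(T)$ is $\max\{\deg_{T^+}(u)-3,\,0\}$, and the \emph{cost} of the cover is
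$$\text{(number of cherries)} + \text{(sum of all excesses)}.$$
We shall use two immediate facts.

\smallskip

\noindent (i) Removing a foot from a small tree and pruning does not increase the cost.

\smallskip

\noindent (ii) Attaching a further foot at a vertex $u$ outside the path increases the cost by at most~1. If $u$ lay in no tree, so that it becomes a one-vertex tree, the cost is unchanged.

\smallskip

Choose $P$ and its cover so that the cost is minimum; subject to this, the total number of feet of small trees is minimum; and subject to this, the number of trees is minimum. We will find a cover of another longest $st$-path with smaller cost.

A component of $G-V(P)$ is \emph{rich} if it contains a large tree, and \emph{poor} if it contains a tree but no large one. Let $B$ be the set of feet of trees in poor components, and put $A := V(P) \setminus B$. Note that $s,t \in A$.

\medskip

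\noindent \textsc{Claim 1.} \emph{The following statements hold.}

\noindent (a) \emph{A cherry is the only tree in its component.}

\noindent (b) \emph{A poor component contains only one tree.}

\noindent (c) \emph{If a poor component is a single vertex $y$ with all neighbours in $B$, then $y$ has degree~$2$.}

\noindent (d) \emph{If a component $Q$ with at least two vertices contains a cherry $y$, then some vertex of $Q-y$ has a neighbour in $A$.}

\medskip

For (a), suppose the component contains another tree, and join the cherry to a nearest one by a shortest path in the component. The result is a large tree. We lose a cherry and gain at most one unit of excess, and small trees have fewer feet, a contradiction. For (b), join two nearest trees in the same way. Both are small, so this creates neither excess nor a cherry. The number of feet of small trees does not increase, and there are fewer trees, a contradiction.

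In (c), $y$ has degree at least~2. If it had more than two neighbours, we could attach three of them, including its present feet, at $y$. By (i) the cost would not increase, and small trees would have fewer feet.

In (d), since $G-y$ is connected, some $q \in V(Q-y)$ has a neighbour $h$ on $P$. If $h \in B$, extend the cherry by a $yq$-path in $Q$ and redefine $\pi(h) := q$. The new tree has at most three feet and is not a cherry, so by (i) the cost decreases. Hence $h \in A$, and Claim~1 is proven.

\medskip

\noindent \emph{An auxiliary multigraph.} We define a multigraph $R_0$ on $V(P)$. Every poor component $Q$, with its tree $T$, is of one of four types and contributes one or two edges.

\smallskip

\noindent \textsc{Type 1.} \emph{$Q$ has at least two vertices and $T$ is not a cherry.} Fix a long ear through $Q$ whose ends include all feet of $T$, and join its ends by an edge. Such an ear exists. If $T$ has two feet, take $T^+$. If $T$ has a single foot $v$, take disjoint edges $q_1h_1$ and $q_2h_2$ with $q_i \in V(Q)$ and $h_i \in V(P)$, which exist by 2-connectedness. If $v \in \{h_1,h_2\}$, these are the first and last edge of a suitable ear. Otherwise use $v\pi(v)$ and an edge $q_ih_i$ with $q_i \ne \pi(v)$.

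\smallskip

\noindent \textsc{Type 2.} \emph{$Q$ is a single vertex with all neighbours in $B$.} By (c) there is exactly one ear through $Q$. Join its ends by an edge.

\smallskip

\noindent \textsc{Type 3.} \emph{$Q$ has at least two vertices and $T$ is a cherry $y$.} By (d), choose a neighbour $h_Q \in A$ of $Q-y$. Join both feet to $h_Q$.

\smallskip

\noindent \textsc{Type 4.} \emph{$Q$ is a single vertex with a neighbour $h_Q \in A$.} Join each foot to $h_Q$.

\smallskip

Call a component of $R_0$ \emph{loose} if it is disjoint from $A$. No vertex of $B$ is isolated in $R_0$, so a loose component of odd order has at least three vertices. By Lemma~1, there is a $P$-independent set $X$ consisting of one foot of each large tree and one vertex of each loose component of odd order. We call the vertices of $X$ \emph{roots}.

We now turn $R_0$ into a multigraph $R$ in two steps. First, if a component $Q$ of Type~4 is adjacent to a root, we let $h_Q$ be such a root and move the edges of $Q$ accordingly. (The feet in $Q$ are not roots, so no loop arises.) Second, we partition each rich component into connected subgraphs, called \emph{regions}, each containing exactly one large tree. The root of that tree is the root of the region. We join each $v \in A \setminus (X \cup \{s,t\})$ by a \emph{star edge} to the root of the region containing $\pi(v)$.

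Every vertex outside the loose components is still connected in $R$ to $A \cup X$, and hence to $X \cup \{s,t\}$. So every component of $R$ meets $X \cup \{s,t\}$ or is a loose component of even order. In a connected multigraph, any vertex set of even size is the set of odd-degree vertices of a subgraph. Hence $R$ has a subgraph $J$ in which every vertex of $P^\circ \setminus X$ has odd degree. Whenever $J$ contains two edges $ah_Q$ and $bh_Q$ contributed by the same component $Q$, we replace them by a single edge $ab$. This changes no parities, and every poor component now contributes at most one edge to $J$.

\medskip

\noindent \emph{A second longest path.} Add the edges of $J$ to $P$. The set $P^\circ \setminus X$ is non-empty, and its vertices have odd degree in the resulting multigraph. By Lemma~2, this multigraph has an $st$-path $P^* \ne P$ containing $V(P) \setminus X$.

We convert $P^*$ into a path $P'$ of $G$. An edge contributed by a poor component $Q$ is replaced by an ear through $Q$ as follows. For Type~1 we use the fixed long ear, and for Types~2 and~4 there is no choice. For Type~3 we use the short ear through the cherry if the edge joins the two feet, and a long ear if it ends at $h_Q$.

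All star edges of a region are incident with its root $x$. If $P^*$ uses exactly one of them, say $vx$, we replace it by an ear $v\pi(v) \ldots \pi(x)x$ through the region. If $P^*$ uses two, say $ux$ and $vx$, we replace $uxv$ by an ear $u\pi(u) \ldots \pi(v)v$ through the region.

Each region and each poor component is used at most once, so $P'$ is an $st$-path, and Lemma~3 applies. Thus $P'$ is a longest $st$-path, $M := V(P) \setminus V(P')$ is a non-empty set of roots, and all ears in $P'$ are short. The set of their ends is $N_P(M)$, which contains no root.

\medskip

\noindent \textsc{Claim 2.} \emph{Every ear $ayb$ in $P'$ satisfies $a,b \in P^\circ$ and $\pi(a)=\pi(b)=y$, and is of one of three kinds:}

\noindent ($\alpha$) \emph{$y$ lies in a large tree whose root is in $M$, and no other ear meets this tree;}

\noindent ($\beta$) \emph{$y$ is a cherry in a component of Type~$4$, and $y$ has a neighbour in $M$;}

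\noindent ($\gamma$) \emph{$y$ is a cherry in a component of Type~$3$.}

\medskip

Suppose $y$ lies in a region. As the ear does not end at a root, it replaced two star edges, so the root of the region is in $M$. As the ear is short, $\pi(a)=\pi(b)=y$. A tree with two feet attached at the same vertex is large or a cherry, and by (a) a rich component has no cherry. This gives ($\alpha$).

Suppose $y$ lies in a poor component $Q$. If $Q$ has at least two vertices, then shortness forces ($\gamma$). If $V(Q)=\{y\}$, we apply our initial assumption to $P'$: the vertex $y$ has a neighbour outside $P'$, necessarily in $M$. So $y$ has degree at least~3, $Q$ is of Type~4, and $h_Q$ is a root. The ear cannot end at $h_Q$, so it joins two feet and ($\beta$) holds. Claim~2 is proven.

\medskip

If all ears were of kinds ($\alpha$) and ($\beta$), then $M$ and the trees met by $P'$ would satisfy the hypothesis of Lemma~4, and $P$ would not be longest. So \emph{at least one ear is of kind} ($\gamma$).

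\medskip

\noindent \emph{A cheaper cover.} By Claim~2, no vertex is an end of two ears. By Lemma~3, each vertex of $N_P(M)$ therefore has exactly one neighbour in $M$ along $P$. For each $x \in M$, we detach its two neighbours along $P$ from their old trees and attach them at $x$. We then place $x$ in a large tree as follows.

\smallskip

\noindent \textsc{Case 1.} \emph{$x$ is the root of a large tree $T$ not met by $P'$.} Add $x$ and the edge $x\pi(x)$ to $T$. The tree loses the foot $x$ and gains two feet. Counting edges to feet, $x$ has degree~3 and all other degrees are unchanged. The cost is unchanged.

\smallskip

\noindent \textsc{Case 2.} \emph{$x$ is the root of a large tree $T$ met by an ear $ayb$.} Put $d := \deg_{T^+}(y) \ge 3$. The forest $T^+ - \{a,b,y\}$ has $d-2$ components. In the one containing $x$, we regard $x$ as a tree vertex and make $y$ a foot, using the edge of $T^+$ from $y$ to this component. This tree is large, since its feet include $y$ and the two vertices attached at $x$. Again $x$ has degree~3 and the other degrees are unchanged.

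Each of the other $d-3$ components is either a single foot, which we set aside, or a tree with its feet, which we keep and prune. The excess $d-3$ of $y$ has disappeared. This pays one unit for each foot set aside and for each cherry created.

\smallskip

\noindent \textsc{Case 3.} \emph{$x$ lies in a loose component $L$.} Then $x$ is a foot of the tree in a component $Q$ of Type~1 or~2. By Claim~2, $P'$ does not meet $Q$. The ear defining the edge of $Q$ joins $x$ to another vertex $h$ of $L$, and the tree in $Q$ has no feet outside $\{x,h\}$. We have $h \notin M$, as $x$ is the only root in $L$. Also $h \notin N_P(M)$, since by Claim~2 no ear of $P'$ ends in a loose component. Replace the tree in $Q$ by this ear minus $h$, and make $h$ its third foot. The new tree has no excess. If $h$ was a foot of another tree, that tree was small, so by (i) the cost does not increase. Distinct roots lie in distinct loose components, so these changes do not interfere with one another.

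\smallskip

Next, for each ear of kind ($\beta$) or ($\gamma$), we delete its cherry from the cover, saving one unit. By Claim~2, we have now dealt with every tree that meets $P'$ or had a foot in $M \cup N_P(M)$. Our trees are pairwise disjoint and avoid $P'$. The only internal vertices of $P'$ that are not yet feet are the deleted cherries and the feet set aside in Case~2, and one unit has been saved for each of them.

First attach each cherry of kind ($\gamma$) at a neighbour in its former component. That neighbour lies neither on $P'$ nor in a tree, so by (ii) this costs nothing. Each remaining vertex has a neighbour outside $P'$ by our initial assumption, and by (ii) it can be attached there at a cost of at most~1. Since there is an ear of kind ($\gamma$), we obtain a cover of $P'$ whose cost is smaller than that of our cover of $P$. This contradiction completes the proof. \hfill $\Box$

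\bigskip

\noindent \textbf{Corollary 1.} \emph{Every $2$-connected graph has a longest cycle with a bound vertex. If the minimum degree is $\delta$, this cycle has at least $\delta-2$ chords with a common end. The same holds for the longest cycles through any prescribed edge.}

\bigskip

\noindent \emph{Proof.} Let $st$ be an edge of a longest cycle, or the prescribed edge, and add it to the path given by Theorem~1. \hfill $\Box$

\bigskip

\noindent \textbf{Corollary 2.} \emph{Every $2$-connected graph of minimum degree at least~$3$, and in particular every $3$-connected graph, has a longest cycle with a chord. Conjectures~1 and~2 hold for graphs whose longest cycles all have the same vertex set.}

\section{On a conjecture of Zhan}

We now disprove the following conjecture.

\bigskip

\noindent \textbf{Conjecture 3} (Conjecture~4 in~\cite{Zh24}). If $s$ and $t$ are distinct vertices of a 2-connected graph, then every longest $st$-path has a bound vertex.

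\bigskip

A \emph{gadget} is a graph with an induced path $W$, its \emph{spine}, and three vertices $\ell,r,p$ of $W$, not necessarily distinct, with the following properties. The spine runs from $\ell$ to $r$. Every vertex outside $W$ has degree~2 and both neighbours on $W$. Every vertex of $W-p$ has exactly one neighbour outside $W$, and $p$ has none. We give the gadget a \emph{left}, a \emph{right} and a \emph{third} half-edge at $\ell$, $r$ and $p$, respectively. Counting these, every spine vertex has degree~3.

A gadget has \emph{parameters} $(w,a,b)$ if $W$ has $w$ vertices and its paths from $\ell$ to $r$, from $\ell$ to $p$, and from $r$ to $p$ have at most
$$w, \qquad w+a-\tfrac12, \qquad w+b-\tfrac12$$
vertices, respectively. A single vertex is a gadget with parameters $(1,\frac12,\frac12)$.

Let $F$ be a 3-regular graph, possibly with half-edges, and let $D$ be an oriented cycle of $F$ or an oriented path between two half-edges. To \emph{substitute} gadgets along $D$, we subdivide every chord of $D$ once and replace each vertex of $D$ by a gadget, with the left and right half-edges following $D$.

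A gadget has only three half-edges, so it is traversed at most once by any path between half-edges, or any cycle not inside a gadget. Such a path or cycle therefore projects to one in $F$. We bound its order by charging each traversed gadget $w$, $w+a$ or $w+b$, according to the half-edges used, and each traversed vertex of $F-V(D)$ one unit. The terms $\frac12$ pay for the subdividing vertices, and $\frac12$ may be subtracted if the path ends with a third half-edge.

\bigskip

\noindent \textbf{Lemma 5.} \emph{For every integer $k \ge 0$ there is a gadget with parameters $(57^k, \frac12 55^k, \frac12 55^k)$.}

\bigskip

\noindent \emph{Proof.} We use two operations. For the first, take the path $u_1u_2u_3$ with the chord $u_1u_3$ and the third half-edge at $u_2$. Substitute three copies of a gadget with parameters $(w,a,b)$, where $a,b \le w/2$. The route $u_1u_3$ is charged $2w+a+b \le 3w$. The most expensive routes from the two ends to the third half-edge are $u_1u_3u_2$ and $u_3u_1u_2$. So we obtain a gadget with parameters
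$$(3w,\; 2a+b,\; a+2b). \eqno(1)$$

Now suppose we have a gadget with parameters $(w,a,a)$, where $a \le w/2$. By (1), we also have gadgets with parameters $(mw,ma,ma)$ for $m=3$ and $m=9$; call $m$ the \emph{weight}. Take the path $v_1 \ldots v_7$ with the chords $v_1v_6$, $v_2v_5$, $v_3v_7$ and the third half-edge at $v_4$. Substitute gadgets of weights
$$1,\ 3,\ 1,\ 9,\ 1,\ 3,\ 1$$
for $v_1, \ldots, v_7$, respectively. The total weight is~19, and using the three chords adds $4a$, $4a$ and $2a$ to the charge.

A $v_1v_7$-path avoiding $v_4$ is charged at most $10w+10a \le 19w$. Apart from $v_1 \ldots v_7$, the only $v_1v_7$-paths containing $v_4$ are $v_1v_2v_5v_4v_3v_7$ and $v_1v_6v_5v_4v_3v_7$. Each is charged $16w+6a \le 19w$. Any $v_1v_4$-path is charged at most $19w+19a$. A $v_7v_4$-path using all three chords would have to begin with $v_7v_3v_2v_5v_6v_1$, and could not continue. So every $v_7v_4$-path omits a chord and is charged at most $19w+17a$.

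We have obtained a gadget with parameters $(19w,19a,17a)$. Applying (1) to it gives parameters $(57w,55a,53a)$, and hence also $(57w,55a,55a)$. The lemma follows by induction, starting with a single vertex. \hfill $\Box$

\bigskip

\noindent \textbf{Theorem 2.} \emph{There are infinitely many $2$-connected graphs of maximum degree~$3$ with a longest cycle $C$ such that every vertex of $C$ has a neighbour outside $C$.}

\bigskip

\noindent \emph{Proof.} By~\cite[Proposition~5]{Za21}, there is a 3-regular 3-connected graph $F$ with a unique longest cycle $D$, which misses exactly two vertices. Put $m := |V(D)|$. By Lemma~5, there are infinitely many gadgets with parameters $(w,a,a)$ such that $w \ge ma+2$. Substitute copies of one of them along $D$. The resulting graph $G$ is connected and bridgeless with maximum degree~3, so it is 2-connected. The spines form a cycle $C$ of length $mw$, and every vertex of $C$ has a neighbour outside $C$.

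A cycle inside a gadget has fewer than $2w$ vertices, and a cycle projecting to $D$ has at most $mw$. Every other cycle of $G$ projects to a cycle of $F$ shorter than $D$. It thus misses a gadget and has at most $(m-1)(w+a)+2 \le mw$ vertices. So $C$ is a longest cycle. \hfill $\Box$

\bigskip

Deleting an edge $st$ from $C$ leaves a longest $st$-path without bound vertices, so we have:

\bigskip

\noindent \textbf{Corollary 3.} \emph{Conjecture~3 is false, even for graphs of maximum degree~$3$.}

\section{Discussion}

\noindent \textbf{1.} Conjectures~1 and~2 remain open. The proof of Theorem~1 moves from one longest path to another, and stops when a bound vertex appears. It gives no chord on the path we started from. The cycles of Theorem~2 are induced although all their vertices have degree~3. So a proof of Conjecture~2 must use the degrees of the vertices \emph{outside} the cycle, which the proof of Theorem~1 does not need.

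\smallskip

\noindent \textbf{2.} More generally, Zhan~\cite[Conjecture~3]{Zh24} conjectured that in a $k$-connected graph with $k \ge 2$, every longest $st$-path has at least $k-1$ bound internal vertices. For $k=2$ we have shown that this holds for some longest $st$-path, but not necessarily for all. Does some longest $st$-path have $k-1$ bound internal vertices when $k \ge 3$?

\smallskip

\noindent \textbf{3.} The graphs of Theorem~2 are very large, and we have made no attempt to optimise them. By a computation reported in~\cite{Zh24}, there is no counterexample to Conjecture~3 on at most ten vertices. What is the order of a smallest one, and is there a planar one?

\end{document}
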